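\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}{\widetilde n}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Singularities in the relativistic Euler equations]{Short proofs of singularity formation for the relativistic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relativistic Euler equations, gradient blow-up, large data, far-field vacuum}
\subjclass[2020]{35Q31, 35Q75, 35B44, 35L67}

\begin{abstract}
We give short proofs of two theorems of Athanasiou, Bayles-Rea and Zhu on large $C^1$ solutions of the (1+1)-dimensional relativistic Euler equations. The first says that an isentropic flow, which may approach vacuum at infinity, is global exactly when its data contain no compression. The second says that a compression above an explicit threshold makes the gradient of a non-isentropic polytropic flow blow up. The known proofs rest on time-dependent lower bounds for the density; we need none. For isentropic flow, a compression itself keeps the density away from zero along the compressed characteristic. For non-isentropic flow, the sound speed depends only on the difference of the Riemann variables, and the coefficient estimates reduce to counting powers of this difference. The hypotheses and thresholds are unchanged. When $\gamma>2$ and the entropy has large variation, we locate the blow-up in the domain of determinacy of a half-line, and we do not exclude that the sound speed reaches the speed of light earlier elsewhere.
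\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A perfect fluid in (1+1)-dimensional Minkowski spacetime is governed by
\begin{equation}\label{RE}
\begin{cases}
\partial_t\Big(\dfrac{c^4\rho+Pu^2}{c^2(c^2-u^2)}\Big)+\partial_x\Big(\dfrac{(c^2\rho+P)u}{c^2-u^2}\Big)=0,\\[3mm]
\partial_t\Big(\dfrac{(c^2\rho+P)u}{c^2-u^2}\Big)+\partial_x\Big(\dfrac{(c^2\rho+P)u^2}{c^2-u^2}+P\Big)=0,\\[3mm]
\partial_tS+u\,\partial_xS=0.
\end{cases}
\end{equation}
The unknowns are the mass--energy density $\rho$, the velocity $u$ and the entropy $S$. The pressure is $P=P(\rho,S)$, and $c$ is the speed of light.

Smooth solutions of hyperbolic systems such as \eqref{RE} tend to steepen; see John \cite{John} and Liu \cite{Liu} for small data. For genuinely nonlinear $2\times2$ systems, Lax \cite{Lax} showed that a weighted gradient obeys a Riccati equation along characteristics. A compression therefore blows up as soon as the coefficient of the quadratic term has a divergent time integral. For a gas with adiabatic exponent $1<\gamma<3$ this coefficient vanishes at vacuum, and this is the obstacle for large data.

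For the classical Euler equations, Chen--Pan--Zhu \cite{CPZ} overcame the obstacle with a time-dependent lower bound on the density. G.~Chen \cite{C2} obtained the optimal rate, and Chen--Chen--Zhu \cite{CCZ} allowed far-field vacuum. For non-isentropic flow these works build on the gradient variables of \cite{C1} and the amplitude bounds of Chen--Young--Zhang \cite{CYZ}. In several dimensions, see Sideris \cite{Sid} and, in the relativistic case, Pan--Smoller \cite{PS} and Christodoulou \cite{Chr}.

For \eqref{RE}, Ruan--Zhu \cite{RZ} proved global existence for isentropic data without compression. Athanasiou--Zhu \cite{AZ} proved the converse for data bounded away from vacuum. Athanasiou, Bayles-Rea and Zhu \cite{ABZ} then treated far-field vacuum and non-isentropic flow. We give new proofs of the two main theorems of \cite{ABZ}.

\smallskip
\noindent(i) \emph{Isentropic flow with far-field vacuum.}
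Two nearby forward characteristics in a compression carry values $z_1>z_2$ of the Riemann invariant $z$. The density is positive on the second one, so $w<z_2$ there. Backward characteristics carry this inequality to the first one, where it gives $z-w>z_1-z_2$ for all time. Lax's argument then applies as it stands, for every $\gamma>1$. We do not need the weighted initial gradients to be bounded above. That bound is assumed in \cite{CCZ} and used in \cite[Lemma 3.4]{ABZ}, but it does not follow from Assumption \ref{A1} below when $\gamma<3$.

\smallskip
\noindent(ii) \emph{Non-isentropic flow with strong compression.}
For a polytropic gas the sound speed is an explicit function of $z-w$ alone. The Riccati equations then follow from four identities, and their coefficients are bounded by counting powers of $z-w$. If the quadratic coefficient were integrable along a characteristic, the density would stay bounded below there, which makes the coefficient non-integrable. We also give a new proof of the amplitude bounds, because the inequalities used in \cite[Lemma 4.1]{ABZ} do not imply them when the entropy has large variation (Remark \ref{gap}). Remark \ref{scope} describes the effect on the conclusion.

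\smallskip
Several ingredients are borrowed. The Riemann variables go back to Taub \cite{Taub}; see also \cite{AS}. The weighted gradients and thresholds are those of \cite{ABZ}, modelled on \cite{Lax,C1}. Bounding the density through the opposite family of waves is the idea of \cite{CPZ,AZ}, and our maximum principle for gradients is a variant of that in \cite{C2}. The closest precedent we know for (i) is in Chen--Young \cite{CY}, who use the positivity of the density to show that certain characteristics never reach a contact discontinuity. They also state Lax's theorem for the $p$-system without a hypothesis on vacuum, crediting a work of Young that we have not seen. Treating $x$ as the evolution variable, as we do in Lemma \ref{side}, is a standard device in one-dimensional control theory \cite{Li}.

Section 2 fixes the notation and states the theorems. Sections 3 and 4 prove them. Appendix A treats the equation of state, and Appendix B matches our quantities with those of \cite{ABZ}.

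\section{Main results}

We take $c=1$. This is achieved by replacing $(t,u,P)$ with $(ct,u/c,P/c^2)$ and multiplying the densities and the pressure by a common constant. Put
\begin{gather*}
u=\tanh\varphi,\qquad s=\sqrt{\partial_\rho P},\\
U=\cosh\varphi\,\partial_t+\sinh\varphi\,\partial_x,\qquad X=\sinh\varphi\,\partial_t+\cosh\varphi\,\partial_x .
\end{gather*}
The first two equations of \eqref{RE} say that $\rho\,U\otimes U+P\,X\otimes X$ is divergence free. Since $\partial_\varphi U=X$ and $\partial_\varphi X=U$, the system is equivalent to
\begin{equation}\label{frame}
U\rho+(\rho+P)X\varphi=0,\qquad XP+(\rho+P)U\varphi=0,\qquad US=0 .
\end{equation}
For $s<1$ we have $U\pm sX=\ell_\pm\partial_\pm$, where
\[
\ell_\pm=\cosh\varphi\pm s\sinh\varphi>0,\qquad \lambda_\pm=\frac{u\pm s}{1\pm us},\qquad \partial_\pm=\partial_t+\lambda_\pm\partial_x ,
\]
and
\begin{equation}\label{gaps}
\lambda_\pm-u=\pm\frac{s}{\ell_\pm\cosh\varphi},\qquad \lambda_+-\lambda_-=\frac{2s}{\ell_+\ell_-}.
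\end{equation}
The integral curves of $\partial_+$, $\partial_-$ and $\partial_0=\partial_t+u\partial_x$ are the forward characteristics, the backward characteristics and the particle paths. As $UP=s^2U\rho$, system \eqref{frame} becomes
\begin{equation}\label{char}
\partial_\pm\varphi\pm\frac{\partial_\pm P}{(\rho+P)s}=0,\qquad\partial_0S=0 .
\end{equation}
The Riemann variables are
\[
z=z_+=\varphi+F,\qquad w=z_-=\varphi-F,\qquad F=\int_0^\rho\frac{s(\varrho,S)}{\varrho+P(\varrho,S)}\,\dd\varrho .
\]
For both gases below, $s$ is a function of $F$ alone, with $s'=\dd s/\dd F>0$. We write $\partial_\varphi=\partial_z+\partial_w$ and $\partial_F=\partial_z-\partial_w$, with $S$ held fixed. Given a constant $\epsilon>0$, set
\begin{equation}\label{gA}
g_\pm=\varphi+\tfrac12\ln s-\ln\ell_\pm-\int_\epsilon^F\frac{(1\mp s)^2}{2s}\,\dd F,\qquad
A_\pm=\e^{-g_\pm}\frac{1-s^2+s'}{2\ell_\pm^2}>0 .
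\end{equation}

\begin{definition}
A $C^1$ solution on $[0,T)\times\R$ consists of $C^1$ functions, with $\rho>0$, that satisfy the equations and the initial conditions pointwise.
\end{definition}

The only result we quote is the classical local theory \cite[Chapter 1]{LY}.

\smallskip
\noindent\textbf{(L)} \emph{Let $\mathsf A(v)$ be a smooth matrix on an open set $\mathcal O$, with real eigenvalues and a smooth basis of eigenvectors. Let $v_0\in C^1(\R)$ have bounded derivative and take values in a compact set $\mathcal K\subset\mathcal O$. Then $v_t+\mathsf A(v)v_x=0$, $v(0)=v_0$, has a $C^1$ solution on $[0,T]\times\R$ with bounded derivatives and with values in a compact subset of $\mathcal O$. The time $T>0$ depends only on $\mathcal K$ and $\sup|v_0'|$. Any $C^1$ solution with the same data on an interval agrees with this one on the characteristic triangle over that interval.}

\subsection{Isentropic flow with far-field vacuum}

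\subsubsection{Basic setup}
Consider the first two equations of \eqref{RE} with $P=k^2\rho^\gamma$, where $k>0$ and $\gamma>1$. Then
\[
F=\frac{2\sqrt\gamma}{\gamma-1}\arctan\big(k\rho^{(\gamma-1)/2}\big),\qquad s=\sqrt\gamma\,\tan\frac{(\gamma-1)F}{2\sqrt\gamma}.
\]
Thus $s<1$ exactly when $F<F_c:=\frac{2\sqrt\gamma}{\gamma-1}\arctan\gamma^{-1/2}$. We fix any $\epsilon\in(0,F_c)$. Equations \eqref{char} reduce to
\begin{equation}\label{diag}
\partial_+z=0,\qquad\partial_-w=0 .
\end{equation}

\subsubsection{Main result}
\begin{assumption}\label{A1}
The data satisfy $\|(z_0,w_0)\|_{C^1(\R)}\le M_0$, $z_0>w_0$, and
$F_*:=\frac12(\sup z_0-\inf w_0)<F_c$.
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.1]{ABZ}}]\label{T1}
Under Assumption \ref{A1}, the isentropic Cauchy problem has a unique global $C^1$ solution if and only if $z_0'\ge0$ and $w_0'\ge0$ on $\R$.
\end{theorem}

In \cite{ABZ} the same sign condition is written for positive multiples of $z_0'$ and $w_0'$.

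\subsection{Non-isentropic flow with strictly positive density}

\subsubsection{Basic setup}
A polytropic gas with rest-mass density $n$ and specific internal energy $e$ obeys
\begin{equation}\label{eos}
\rho=n(1+e),\qquad P=(\gamma-1)ne,\qquad e=n^{\gamma-1}\e^{S/C_v},
\end{equation}
where $\gamma>1$ and $C_v>0$. Put $\sigma=S/(\gamma(\gamma-1)C_v)$ and $\chi=\frac12\sqrt{\gamma-1}\,F$. Appendix A shows that
\begin{equation}\label{poly}
s=\sqrt{\gamma-1}\,\tanh\chi\le\frac{\gamma-1}2F,\qquad n=\Big(\frac{\sinh^2\chi}{\gamma}\Big)^{\frac1{\gamma-1}}\e^{-\gamma\sigma},
\end{equation}
and that, with $\tn=n\cosh\varphi$,
\begin{equation}\label{sys}
\partial_\pm z_\pm=\pm s\,\partial_\pm\sigma,\qquad\partial_0\sigma=0,\qquad\partial_t\tn+\partial_x(u\tn)=0 .
\end{equation}
The last equation provides a $C^2$ mass coordinate $\xi$ with $\dd\xi=\tn(\dd x-u\,\dd t)$. Then $\sigma=\Sigma(\xi)$, where $\Sigma$ is determined by the data. Put
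\[
\theta_1=\Sigma'(\xi),\qquad\theta_2=\Sigma''(\xi),\qquad j_\pm=\partial_\pm\xi=\pm ns/\ell_\pm .
\]
Both $\theta_1=\sigma_x/\tn$ and $\theta_2=\partial_x\theta_1/\tn$ are constant on particle paths.

Take $\epsilon=\inf F(0,\cdot)$ in \eqref{gA}. The gradient variables are
\begin{gather*}
\beta_\pm=\partial_xz_\pm\mp s\sigma_x,\qquad q_\pm=\e^{g_\pm}\beta_\pm+Y_\pm\theta_1,\\
Y_\pm=\pm\frac12\int_0^F\e^{g_\pm}n\,\ell_\pm\,s'\,\dd F\quad\text{with $z_\pm$ and $\sigma$ held fixed.}
\end{gather*}
Their equations will have the coefficients $A_\pm$ and
\begin{equation}\label{coef}
\begin{split}
b_\pm&=(2A_\pm Y_\pm-I_\pm)\,\theta_1,\\
d_\pm&=\big[(I_\pm-A_\pm Y_\pm)Y_\pm+j_\pm(s\,\partial_FY_\pm-\gamma Y_\pm)\big]\theta_1^2+j_\pm Y_\pm\theta_2,
\end{split}
\end{equation}
where $I_\pm=s(\tn\,\partial_F\lambda_\pm-j_\pm\partial_Fg_\pm)-\frac12s'j_\pm$.

\subsubsection{Main result}
Put $Z_0=\sup|z_0|$, $W_0=\sup|w_0|$, $\nu=\|S_0\|_{BV}/(4\gamma C_v)$ and $V=\e^\nu$, and let
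\[
\bar z=\big(1+\nu^2V^2\e^{\nu^2V^2}\big)V(Z_0+\nu VW_0),\qquad
\bar w=\big(1+\nu^2V^2\e^{\nu^2V^2}\big)V(W_0+\nu VZ_0).
\]

\begin{assumption}\label{A2}
The data satisfy $\|(z_0,w_0)\|_{C^1(\R)}<\infty$, $\|S_0\|_{C^2(\R)}\le B$, $S_0\in BV$, $\inf(z_0-w_0)>0$, and $\frac{\gamma-1}4(\bar z+\bar w)<1$.
\end{assumption}

Under this assumption $\theta_1$, $\theta_2$ and $q_\pm(0,\cdot)$ are bounded. By \eqref{poly}, $\sup s<1$ on the set of states
\[
\cN=\{w<z,\ |z|\le\bar z,\ |w|\le\bar w,\ |S|\le B\}.
\]
The thresholds are
\[
N_\pm=\sup\Big(\frac{b_\pm^2}{A_\pm^2}+\frac{2|d_\pm|}{A_\pm}\Big)^{1/2},
\]
where the supremum runs over $\cN$ and over the initial values of $(\theta_1,\theta_2)$. They are finite by Lemma \ref{orders}.

For $y\in(-\infty,\infty]$, the data on $x\le y$ determine the solution on and to the left of the backward characteristic from $(0,y)$. Let $T_y>0$ be its life span there. This is the supremum of the times up to which the solution has bounded derivatives and stays in a compact subset of $\{F>0,\ s<1\}$. Let $\Omega_y$ be the part of this region with $0\le t<T_y$. Thus $\Omega_\infty=[0,T_\infty)\times\R$, and $T_\infty\le T_y$. We say that \emph{the gradient blows up in $\Omega_y$} if $T_y<\infty$ and $|\rho_x|+|u_x|$ is unbounded on $\Omega_y$.

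\begin{theorem}[{\cite[Theorem 2.2]{ABZ}}]\label{T2}
Let Assumption \ref{A2} hold, and suppose that $q_+(0,x^*)<-N_+$ or $q_-(0,x^*)<-N_-$ at some point $x^*$. Then the gradient blows up in $\Omega_y$ for some $y\le\infty$. In particular, $T_\infty<\infty$, and there is no global $C^1$ solution for which $\rho_x$ and $u_x$ are bounded on bounded time intervals. If $\gamma\le2$ or $\nu\le9/10$, one can take $y=\infty$.
\end{theorem}

\begin{remark}\label{scope}
The hypotheses and thresholds are those of \cite{ABZ}; see Appendix B. The conclusion there is that $\rho_x$ or $u_x$ blows up in finite time, and Theorem \ref{T2} gives this in all cases. One may also ask that the blow-up occur exactly at time $T_\infty$. We do not prove this when both $\gamma>2$ and $\nu>9/10$. For $\gamma>2$ the gas \eqref{eos} has superluminal states, and we do not exclude that $s$ reaches $1$ outside $\Omega_y$ before time $T_y$. In \cite{ABZ} this is excluded by means of Lemma 4.1 of that paper, on which see Remark \ref{gap}.
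\end{remark}

\section{Singularity formation in the $2\times2$ system}

\subsection{Preliminaries}
The first two lemmas serve for both systems.

\begin{lemma}\label{weight}
We have
\begin{equation}\label{dlam}
\partial_\varphi\lambda_\pm=\frac{1-s^2}{\ell_\pm^2},\qquad\partial_F\lambda_\pm=\pm\frac{s'}{\ell_\pm^2},
\end{equation}
and
\begin{equation}\label{lax}
\partial_{z_\pm}\lambda_\pm=\e^{g_\pm}A_\pm,\qquad(\lambda_\pm-\lambda_\mp)\,\partial_{z_\mp}g_\pm=\partial_{z_\mp}\lambda_\pm .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\lambda_\pm=(\sinh\varphi\pm s\cosh\varphi)/\ell_\pm$ gives \eqref{dlam}, and hence the first identity in \eqref{lax}. Next,
\[
\partial_\varphi g_\pm=1-\lambda_\pm,\qquad\partial_Fg_\pm=\frac{s'\ell_\mp}{2s\ell_\pm}-\frac{(1\mp s)^2}{2s}.
\]
Since $(1+s^2\mp2s\lambda_\pm)\ell_\pm=(1-s^2)\ell_\mp$, we obtain
\[
\partial_{z_\mp}g_\pm=\pm\frac{(1-s^2-s')\,\ell_\mp}{4s\ell_\pm},\qquad\text{while}\qquad\partial_{z_\mp}\lambda_\pm=\frac{1-s^2-s'}{2\ell_\pm^2}.
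\]
Now use \eqref{gaps}.
\end{proof}

\begin{lemma}\label{diff}
Let $f,\lambda,H\in C^1$ satisfy $f_t+\lambda f_x=H$. Then $f_x$ is differentiable along the curves $\dot x=\lambda$, with derivative $H_x-\lambda_xf_x$.
\end{lemma}

\begin{proof}
Let $x(t,y)$ be the flow and $J=\partial_yx>0$, so that $\dot J=\lambda_xJ$. Differentiating $f=f(0,y)+\int_0^tH$ in $y$ gives $Jf_x=f_x(0,y)+\int_0^tJH_x$. Differentiate this in $t$.
\end{proof}

For isentropic flow $\beta_+=z_x$ and $\beta_-=w_x$. By \eqref{diag} and \eqref{lax},
\[
\partial_\pm g_\pm=(\lambda_\pm-\lambda_\mp)\beta_\mp\,\partial_{z_\mp}g_\pm=\beta_\mp\,\partial_{z_\mp}\lambda_\pm .
\]
With Lemma \ref{diff} this gives Lax's equations
\begin{equation}\label{ric2}
\partial_\pm\beta_\pm=-(\partial_x\lambda_\pm)\beta_\pm,\qquad\partial_\pm(\e^{g_\pm}\beta_\pm)=-A_\pm(\e^{g_\pm}\beta_\pm)^2 .
\end{equation}

Under Assumption \ref{A1}, every $C^1$ solution satisfies
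\begin{equation}\label{box}
|\varphi|\le M_0,\qquad0<F\le F_*<F_c .
\end{equation}
Indeed, fix a backward light cone with base on $t=0$. As long as $|u|<1$ and $s<1$ in it, both characteristics through any of its points reach the base, and \eqref{diag} gives \eqref{box}. By continuity, \eqref{box} holds in the whole cone.

\subsection{A compression keeps vacuum away}

\begin{lemma}\label{shield}
Suppose that $x_1<x_2$ and that $w_0<z_0(x_2)$ on $[x_1,x_2]$. Then, along the forward characteristic from $(0,x_1)$,
\[
z-w>z_0(x_1)-z_0(x_2).
\]
\end{lemma}

\begin{proof}
Let $\Gamma_i$ be the forward characteristic from $(0,x_i)$, so that $z=z_0(x_i)$ on $\Gamma_i$. From a point of $\Gamma_1$, follow the backward characteristic into the past. It stays to the right of $\Gamma_1$, since $\lambda_-<\lambda_+$. Hence it meets either $\Gamma_2$ or the segment $\{0\}\times[x_1,x_2]$. On $\Gamma_2$ we have $w<z=z_0(x_2)$, because $\rho>0$. On the segment $w<z_0(x_2)$ by hypothesis. Since $w$ is constant on backward characteristics, $w<z_0(x_2)$ on $\Gamma_1$.
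\end{proof}

\subsection{Lax's criterion: Proof of Theorem \ref{T1}}

\emph{Step 1: compression excludes a global solution.}
The reflection $(x,u)\mapsto(-x,-u)$ exchanges $z_x$ and $w_x$, so we may assume $z_0'(x_1)<0$. Any $x_2>x_1$ close enough to $x_1$ satisfies $z_0(x_2)<z_0(x_1)$ and the hypothesis of Lemma \ref{shield}. Suppose that a global solution exists. By that lemma and \eqref{box}, the state on $\Gamma_1$ stays in a compact subset of $\{0<F<F_c\}$. So $A_+$ has a positive lower bound on $\Gamma_1$. By \eqref{ric2}, the negative quantity $\e^{g_+}z_x$ reaches $-\infty$ in finite time, a contradiction.

\emph{Step 2: without compression the solution is global.}
The formula for $s(F)$ is smooth on $|F|<F_c$, so (L) applies to \eqref{diag} even if $\inf F(0,\cdot)=0$. Work on a slab where the resulting solution has bounded derivatives. The equation $\partial_+F=-s\,w_x/(\ell_+\ell_-)$ and the bound $|s|\le C|F|$ keep $F$ positive, so \eqref{box} holds. By \eqref{ric2}, $\beta_\pm\ge0$. By \eqref{dlam},
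\[
\partial_\pm\beta_\pm=-\frac{(1-s^2)(\beta_++\beta_-)+s'(\beta_\pm-\beta_\mp)}{2\ell_\pm^2}\,\beta_\pm\le\frac{s'\beta_\pm}{2\ell_\pm^2}(\beta_\mp-\beta_\pm).
\]
Let $h(t)=\sup_x\max\{0,\beta_+-M_0,\beta_--M_0\}$. Wherever $\beta_\pm\ge M_0$ we have $\partial_\pm\beta_\pm\le Ch(t)$. Hence $h(t)\le C\int_0^th$, and $h=0$. Thus $0\le z_x,w_x\le M_0$, and (L) can be iterated with a fixed time step. Uniqueness also follows from (L). \qed

\section{Singularity formation in the $3\times3$ system}

Assumption \ref{A2} is in force throughout this section.

\subsection{Bounds on the Riemann variables}

\begin{lemma}\label{cont}
Suppose that $z$ and $w$ are bounded and $\sup s<1$ on $\Omega_y$. Then either $T_y=\infty$ or the gradient blows up in $\Omega_y$.
\end{lemma}

\begin{proof}
Suppose that $T_y<\infty$ and that $\rho_x,u_x$ are bounded. The equation $\partial_0\tn=-u_x\tn$ keeps $\tn$, and hence $F$, away from $0$. Also $\sigma_x=\tn\theta_1$ is bounded. So (L), applied at a time close to $T_y$, continues the solution beyond $T_y$. If $y<\infty$, we first extend the data at that time to the right; this does not affect the solution to the left of the boundary characteristic.
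\end{proof}

Let $\mu=\frac{\gamma-1}4\int_{-\infty}^\xi|\Sigma'|$, so that $0\le\mu\le\nu$. This function is constant on particle paths and nondecreasing in $x$. As $t$ grows, it is nondecreasing on forward characteristics and nonincreasing on backward ones. By \eqref{poly} and \eqref{sys},
\begin{equation}\label{basic}
|\partial_\pm z_\pm|\le(z-w)\,|\partial_\pm\mu| .
\end{equation}

\begin{lemma}\label{direct}
If $\mu\le\kappa<1$ on $\Omega_y$, then on $\Omega_y$
\[
|z|\le\frac{Z_0+\kappa W_0}{1-\kappa},\qquad|w|\le\frac{W_0+\kappa Z_0}{1-\kappa}.
\]
In particular, if $\nu\le9/10$, the solution takes its values in $\cN$.
\end{lemma}

\begin{proof}
Let $D$ be the supremum of $z-w$ up to a time $T<T_y$. Integrating \eqref{basic} back to $t=0$ gives $|z|\le Z_0+\mu D$ and $|w|\le W_0+(\kappa-\mu)D$. Hence $D\le(Z_0+W_0)/(1-\kappa)$, and the bounds follow. For $\nu\le9/10$ we have $(1-\nu)\e^{3\nu}\ge1$. Therefore
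\[
\frac1{1-\nu}=1+\nu+\frac{\nu^2}{1-\nu}\le V+\nu^2V^3,
\]
and the bounds with $\kappa=\nu$ are at most $\bar z$ and $\bar w$.
\end{proof}

For larger $\nu$, put $m=\max\{Z_0,W_0\}$ and $\Phi=5V^2m$. If $\nu>9/10$, then $\nu V>2$, and so
\begin{equation}\label{room}
\min\{\bar z,\bar w\}\ge\nu^2V^3\e^4m\ge4\Phi .
\end{equation}
The next lemma estimates $w$ from the future instead of the past. Both characteristics are then followed in the direction of decreasing $\mu$, and Gronwall's inequality applies in the variable $\mu$.

\begin{lemma}\label{side}
Let $\nu>9/10$. If $T_y=\infty$ and $z,w$ are bounded on $\Omega_y$, then $|z|,|w|\le\Phi$ on $\Omega_y$.
\end{lemma}

\begin{proof}
Choose a finite $y_0\le y$ with $\mu(0,y_0)\le1/4$. By Lemma \ref{direct}, $|\varphi|\le2m$ and $F\le2m$ on $\Omega_{y_0}$.

We claim that every backward characteristic in $\Omega_y$ contains arbitrarily late points where $\varphi>-3m$ or $F<3m$. By \eqref{dlam}, $\lambda_-$ increases with $\varphi$ and decreases with $F$. If the claim failed, the speed of the characteristic would eventually be at most $\lambda_-|_{\varphi=-3m,\,F=3m}$. The boundary of $\Omega_{y_0}$ has speed at least $\lambda_-|_{\varphi=-2m,\,F=2m}$, which is larger. So the characteristic would lie in $\Omega_{y_0}$ for large $t$, where $F\le2m$. This contradiction proves the claim. At the points it provides,
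\begin{equation}\label{good}
|w|\le|z|+6m,
\end{equation}
because $w=2\varphi-z=z-2F<z$.

Let $D(\kappa)$ be the supremum of $z-w$ over the points of $\Omega_y$ with $\mu\le\kappa$, and let $E(\kappa)=\int_0^\kappa D$. Integrating \eqref{basic} along forward characteristics back to $t=0$ gives $|z|\le m+E(\mu)$. From any point $Q$, follow the backward characteristic to a later point $Q'$ where \eqref{good} holds. Then
\[
|w(Q)|\le|w(Q')|+E(\mu(Q))-E(\mu(Q'))\le7m+E(\mu(Q)).
\]
Hence $D\le8m+2E$, and Gronwall's inequality gives $E(\nu)\le4m(V^2-1)$. So $|z|,|w|\le(4V^2+3)m\le\Phi$.
\end{proof}

\begin{proposition}\label{amp}
If the gradient blows up in no $\Omega_y$, then $T_\infty=\infty$ and the solution takes its values in $\cN$.
\end{proposition}

\begin{proof}
By Lemmas \ref{cont} and \ref{direct} we may assume $\nu>9/10$. Consider the following statement: in every $\Omega_y$, we have $|z|,|w|\le\Phi$ at all points where $\mu\le\kappa$. It is vacuous for $\kappa<0$. For $\kappa\ge\nu$ it implies the proposition, by \eqref{room} and Lemma \ref{cont}. So it suffices to pass from $\kappa$ to $\kappa+\frac14$.

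Suppose that the statement for $\kappa+\frac14$ fails in some $\Omega_y$. Choose a point of failure $Q$ whose time $t_Q$ is close to the infimum of such times. Since $z$ and $w$ have bounded derivatives on compact time intervals, we can ensure that $|z|,|w|\le2\Phi$ on $\{t=t_Q,\ \mu\le\kappa+\frac14\}$. Now replace $y$ by the starting point of the backward characteristic through $Q$. Then $\mu\le\kappa+\frac14$ on $\Omega_y\cap\{t\ge t_Q\}$.

Let $M$ be the supremum of $\max\{|z|,|w|\}$ on $\Omega_y\cap\{t_Q\le t\le T\}$, where $T<T_y$. From a point of this set with $\mu>\kappa$, follow each characteristic into the past until $t=t_Q$ or $\mu=\kappa$. On the way $\mu$ changes by at most $\frac14$, so \eqref{basic} gives $M\le2\Phi+\frac12M$. Thus $M\le4\Phi$, and by \eqref{room} the state lies in $\cN$ for $t\ge t_Q$. Lemma \ref{cont} gives $T_y=\infty$. Lemma \ref{side} then gives $|z|,|w|\le\Phi$ at $Q$, a contradiction.
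\end{proof}

\begin{remark}\label{gap}
In \cite[Lemma 4.1]{ABZ} the bounds $|z|\le\bar z$ and $|w|\le\bar w$ are deduced, for every $\nu$, from \eqref{basic} and the ordering of the characteristics. Gronwall's inequality is applied there to a supremum of integrals over different curves. These hypotheses alone do not give a bound uniform in time. Indeed, let $\omega\ge0$ be smooth and compactly supported, with $\int\omega=\nu\ge1$, and solve
\[
z_t+z_x=\omega(x)(z-w),\qquad w_t-w_x=-\omega(x)(z-w),\qquad z_0=-w_0=1 .
\]
Then $z-w\ge2$, and \eqref{basic} holds with $\mu=\int_{-\infty}^x\omega$. Integration along the two characteristics shows that $\delta=\liminf_{t\to\infty}\min_{\operatorname{supp}\omega}(z-w)$ satisfies $\delta\ge2+\nu\delta$. So $\delta=\infty$. This is not a counterexample for the Euler equations, but it shows that more information is needed. Lemma \ref{side} uses the dependence of $\lambda_-$ on the state.
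\end{remark}

\subsection{Decoupled ODEs}

\begin{lemma}\label{ric3}
We have $\partial_\pm q_\pm=-A_\pm q_\pm^2+b_\pm q_\pm+d_\pm$.
\end{lemma}

\begin{proof}
By \eqref{sys} and the definition of $\beta_\pm$,
\[
\partial_\pm z_\pm=\pm sj_\pm\theta_1,\qquad\partial_\pm z_\mp=(\lambda_\pm-\lambda_\mp)\beta_\mp\mp sj_\pm\theta_1,\qquad\tn\,\partial_0z_\pm=-j_\pm\beta_\pm .
\]
So every function $f(z,w,\sigma)$ satisfies
\begin{equation}\label{chain}
\partial_\pm f=(\lambda_\pm-\lambda_\mp)\beta_\mp\,\partial_{z_\mp}f+j_\pm\theta_1(s\,\partial_Ff+\partial_\sigma f).
\end{equation}
Since $\sigma\in C^2$, Lemma \ref{diff} applies to the first equation of \eqref{sys}. It gives
\[
\partial_\pm\beta_\pm+(\partial_x\lambda_\pm)\beta_\pm=\pm(s_x\,\partial_\pm\sigma-\sigma_x\,\partial_\pm s)=\mp\sigma_x\,\partial_0s .
\]
We now omit the subscript $\pm$ and keep $\mp$. The four identities we need are
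\begin{align*}
\partial\beta&=-\lambda_x\beta+\tfrac12s'\theta_1(j\beta-j_\mp\beta_\mp),\\
\lambda_x&=A\e^g\beta+\beta_\mp\partial_{z_\mp}\lambda+s\tn\theta_1\,\partial_F\lambda,\\
\partial g&=\beta_\mp\partial_{z_\mp}\lambda+sj\theta_1\,\partial_Fg,\\
\partial Y&=\tfrac12\e^gs'j_\mp\beta_\mp+j\theta_1(s\,\partial_FY-\gamma Y).
\end{align*}
The first is the preceding display, with $\partial_0s=\frac12s'(\partial_0z-\partial_0w)$. The second is the chain rule. The third follows from \eqref{chain} and \eqref{lax}. The fourth follows from \eqref{chain} and \eqref{gaps}, because $\partial_{z_\mp}Y=-\frac14\e^gn\ell s'$ and $\partial_\sigma Y=-\gamma Y$.

In $\partial q=\e^g(\partial\beta+\beta\,\partial g)+\theta_1\partial Y+jY\theta_2$, all terms containing $\beta_\mp$ cancel. This leaves
\[
\partial q=-A(\e^g\beta)^2-I\theta_1\e^g\beta+j\theta_1^2(s\,\partial_FY-\gamma Y)+jY\theta_2 .
\]
Substitute $\e^g\beta=q-Y\theta_1$ and compare with \eqref{coef}.
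\end{proof}

Put $p=2/(\gamma-1)$. A function $f$ of the state has \emph{order} $a$ if $F^{-a}f$ extends smoothly to $F=0$. The order is \emph{exact} if the extension is positive. Since $\overline{\cN}$ is compact, a function of order $a$ satisfies $|f|\le CF^a$ on $\cN$. If the order is exact, then also $f\ge F^a/C$.

\begin{lemma}\label{orders}
The functions $\e^{-g_\pm}$ and $A_\pm$ have exact order $\frac{p-1}2$. The functions $j_\pm$ and $I_\pm$ have order $p+1$, and $Y_\pm$ has order $\frac{p+3}2$. Moreover, $N_\pm<\infty$.
\end{lemma}

\begin{proof}
By \eqref{poly}, the exact orders of $s$, $n$, $\ell_\pm$ and $s'$ are $1$, $p$, $0$ and $0$. Also $1/s-p/F$ is smooth. So $g_\pm-\frac{1-p}2\ln F$ is smooth, and $\partial_Fg_\pm$ has order $-1$. This gives the orders of $\e^{-g_\pm}$, $A_\pm$, $j_\pm$ and $I_\pm$. The integrand defining $Y_\pm$ has order $\frac{p+1}2$. Rescaling the interval of integration to $[0,1]$ shows that $Y_\pm$ has order $\frac{p+3}2$. By \eqref{coef}, the coefficients of $\theta_1$, $\theta_1^2$ and $\theta_2$ in $b_\pm/A_\pm$ and $d_\pm/A_\pm$ have order $\frac{p+3}2$ or $p+3$. They are therefore bounded on $\cN$.
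\end{proof}

\subsection{Strong compression: Proof of Theorem \ref{T2}}

Suppose that the gradient blows up in no $\Omega_y$. By Proposition \ref{amp} the solution is global, with values in $\cN$. Lemma \ref{ric3} and the inequality $bq\le\frac12Aq^2+b^2/(2A)$ give
\begin{equation}\label{ineq}
\partial_\pm q_\pm\le-\tfrac12A_\pm(q_\pm^2-N_\pm^2).
\end{equation}
In particular, $q_\pm\le\max\{N_\pm,\sup q_\pm(0,\cdot)\}<\infty$ everywhere.

Fix the sign for which $q_*:=q_\pm(0,x^*)<-N_\pm$, and let $\Gamma$ be the corresponding characteristic from $(0,x^*)$. By \eqref{ineq}, $q_\pm\le q_*$ on $\Gamma$, and so
\[
\partial_\pm(1/q_\pm)\ge\tfrac12(1-N_\pm^2/q_*^2)\,A_\pm\quad\text{on }\Gamma .
\]
Since $1/q_\pm$ stays negative,
\begin{equation}\label{fin}
\int_\Gamma A_\pm\,\dd t<\infty .
\end{equation}
On the other hand, \eqref{chain}, the upper bound on $q_\mp$ and Lemma \ref{orders} give
\[
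\partial_\pm\ln F=\frac sF\Big(j_\pm\theta_1-\frac{\e^{-g_\mp}(q_\mp-Y_\mp\theta_1)}{\ell_+\ell_-}\Big)\ge-CA_\pm .
\]
By \eqref{fin}, $F$ has a positive lower bound on $\Gamma$. Then so has $A_\pm$, which contradicts \eqref{fin}.

Hence the gradient blows up in some $\Omega_y$, and $T_\infty\le T_y<\infty$. By (L), a global $C^1$ solution would agree with ours on $\Omega_y$, so its gradient would be unbounded there.

For the last assertion it suffices to check the hypotheses of Lemma \ref{cont} on $\Omega_\infty$. If $\nu\le9/10$, they follow from Lemma \ref{direct}. If $\gamma\le2$, then \eqref{sys} and $s<1$ give $|z|,|w|\le m+\int|\Sigma'|$, and \eqref{poly} then gives $\sup s<1$. \qed

\appendix

\section{The equation of state}

We prove \eqref{poly} and \eqref{sys}. At fixed $S$, \eqref{eos} gives
\[
\frac{\dd\rho}{\rho+P}=\frac{\dd n}n=\frac{\dd P}{\gamma P}=\frac{\dd e}{(\gamma-1)e}.
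\]
Hence
\[
s^2=\frac{\gamma P}{\rho+P}=\frac{\gamma(\gamma-1)e}{1+\gamma e},\qquad F=\int_0^e\frac{s\,\dd e}{(\gamma-1)e}.
\]
Substituting $\gamma e=\sinh^2\chi$ gives $s=\sqrt{\gamma-1}\tanh\chi$ and $F=2\chi/\sqrt{\gamma-1}$. Also $n=e^{1/(\gamma-1)}\e^{-\gamma\sigma}$. This proves \eqref{poly}.

Now let $S$ vary. Since $\ln P=\frac\gamma{\gamma-1}\ln e-\gamma\sigma+\text{const}$,
\begin{equation}\label{form}
\frac{\dd P}{(\rho+P)s}=\frac s\gamma\,\dd\ln P=\dd F-s\,\dd\sigma .
\end{equation}
So \eqref{char} gives the first two equations of \eqref{sys}. Finally, \eqref{frame} gives $Un+nX\varphi=0$. This is the last equation of \eqref{sys}, because $\operatorname{div}U=X\varphi$.

\section{Comparison with the original notation}

This appendix is not used in the proofs. It shows that Theorem \ref{T2} has the hypotheses of \cite[Theorem 2.2]{ABZ}. The symbols not defined above are those of \cite[Section 2.2]{ABZ}, with $c=1$.

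There $(\lambda_1,\lambda_2,\lambda_3)=(u,\lambda_+,\lambda_-)$ and $\Lambda=s^2$. The function $a$ is defined so that $\dd F+a\,\dd S=\dd P/((\rho+P)s)$. By \eqref{form}, $a\,\dd S=-s\,\dd\sigma$. Hence $\widetilde\beta=\beta_+$ and $\widetilde\alpha=\beta_-$. Since $\sup s/F=\frac{\gamma-1}2$ is approached as $F\to0$,
\[
K(c,B)=\frac1{4\gamma C_v},\qquad\Psi\equiv\frac{\gamma-1}2,\qquad\max|z|=\bar z,\qquad\max|w|=\bar w .
\]
So Assumptions 2.2 and 2.3 of \cite{ABZ} together give Assumption \ref{A2}.

Inserting $\e^G=\e^{2\varphi}\frac{1+s}{1-s}$ and $\e^H=\e^{2\varphi}\frac{1-s}{1+s}$ into the definitions of $g$ and $h$ gives $g=g_+$ and $h=g_-$. By \eqref{gaps},
\[
\frac{\lambda_1-\lambda_3}{\lambda_3-\lambda_2}=-\frac{\ell_+}{2\cosh\varphi},\qquad\frac{\lambda_1-\lambda_2}{\lambda_3-\lambda_2}=\frac{\ell_-}{2\cosh\varphi}.
\]
Thus $M\eta\tn=-Y_+\theta_1$ and $L\eta\tn=-Y_-\theta_1$, which gives $q=q_+$ and $r=q_-$.

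Finally, $(b_3,b_4)$ and $(a_3,a_4)$ are the coefficients of the Riccati equations for $q$ and $r$. We read $\partial_i$ as $\partial_t+\lambda_i\partial_x$, as in the proofs of \cite{ABZ}. These coefficients are functions of the state and of $(\theta_1,\theta_2)$. The values of $q$ and $r$ at a point can be prescribed independently of those variables, so the coefficients equal $(b_+,d_+)$ and $(b_-,d_-)$. The suprema defining the thresholds in \cite{ABZ} must also run over the conserved quantities $\theta_1,\theta_2$. With this understanding, $N_2=N_+$ and $N_1=N_-$.

\end{document}
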